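\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\proof}{\noindent\emph{Proof.}\ }
\newcommand{\proofend}{\hfill$\Box$\medskip}

\begin{document}

\title{\Large Mergeable Trees in Optimal Amortized Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Mergeable trees are heap-ordered dynamic trees in which one operation can interleave two root paths. Georgiadis, Kaplan, Shafrir, Tarjan, and Werneck showed how to merge in $O(\log^2 n)$ amortized time on an $n$-node forest. They achieved $O(\log n)$ when there are no cuts and conjectured that this bound is attainable in general. We give a Las Vegas data structure that performs all the operations, including cuts and merges, in $O(\log n)$ expected amortized time and linear space. This matches the known lower bound. Nodes may be inserted on-line, and their labels are accessed only by comparisons. The structure converts lazily between two hierarchical decompositions of a path, one suited to merging and the other to navigation. The main part of the analysis shows that a conversion step takes constant amortized time.
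\end{abstract}

\section{Introduction}

We study forests of rooted trees in which each node has a label from a totally ordered set and each child has a larger label than its parent. As is usual, we take the labels to be distinct and identify a node with its label. The \emph{mergeable trees problem} asks for a data structure that maintains such a forest, starting from the empty one, under these operations:
\begin{itemize}\setlength{\itemsep}{0pt}
\item \emph{parent}$(v)$, \emph{root}$(v)$: Report the parent of $v$, if any, or the root of its tree.
\item \emph{nca}$(v,w)$: Report the nearest common ancestor of $v$ and $w$, if any.
\item \emph{insert}$(v)$, \emph{delete}$(v)$: Add an isolated node, or remove a leaf.
\item \emph{link}$(v,w)$: Attach the root $v$ as a child of a node $w<v$ in another tree.
\item \emph{cut}$(v)$: Detach $v$ from its parent.
\item \emph{merge}$(v,w)$: Rearrange $v$, $w$, and all their ancestors into one path, in label order. All other nodes keep their parents.
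\end{itemize}

The problem comes from an algorithm of Agarwal et al.~\cite{AEHW} in computational topology. Without merges it is a case of the dynamic trees problem, which takes $O(\log n)$ time per operation~\cite{ST83,ST85}. Georgiadis, Kaplan, Shafrir, Tarjan, and Werneck~\cite{GKSTW} proved that a merge changes $O(\log n)$ arcs in the amortized sense, using a potential that Farach and Thorup~\cite{FT} had used for paths. Making each change in a dynamic tree gives an $O(\log^2 n)$ amortized bound. They also gave $O(\log n)$-time structures for sequences without cuts. As their main open problem, they conjectured that $O(\log n)$ is possible with cuts as well.

If all trees are paths, the problem becomes that of mergeable dictionaries. Iacono and \"Ozkan~\cite{IO} solved this case in $O(\log n)$ amortized time with biased skip lists, and they too conjectured the same bound for trees. Karczmarz~\cite{K} gave a simpler solution for paths that is based on tries and allows a dynamic universe. For trees with cuts we know of no published bound below $O(\log^2 n)$.

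We attain the conjectured bound with a randomized structure. Every operation takes $O(\log n)$ expected amortized time, and the answers are always correct.

The difficulty is that a path must be organized in two ways. Merging is fast if the path is divided at its largest gaps in label order, as in a trie. Navigation is fast if it is divided at the nodes from which the largest subtrees hang. We organize each part of a path in whichever way was needed last. Section~\ref{sec:binary} simplifies the problem. Section~\ref{sec:spans} describes the representation of a path, and Section~\ref{sec:ops} implements the operations with $O(\log n)$ conversion steps each. A step splits and catenates certain lists. Section~\ref{sec:lists} shows that a catenation can be charged the logarithm of the number of steps for which the two lists stay together. Section~\ref{sec:joints} proves that this charge is constant on average. Section~\ref{sec:complexity} discusses optimality and what remains open.

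We denote by $n\ge 2$ the maximum number of nodes in the forest and by $\lg$ the base-two logarithm. A node is its own ancestor and descendant, and $T(v)$ is the set of descendants of $v$. We list a path starting from the end nearer the root. The words \emph{top}, \emph{above}, and \emph{below} always refer to stacks. The model of computation is a RAM with $\Theta(\log n)$-bit words that can compare labels and flip coins.

\section{Mergeable Trees as Binary Trees}
\label{sec:binary}

A \emph{meld} is a merge of two nodes in different trees such that the smaller node has at most one child. It gives that node one more child and changes no other number of children. In the \emph{restricted problem} the only updates are inserts, cuts, and melds, so every node has at most two children.

\begin{lemma}\label{lem:reduce}
Suppose that $m$ operations of the restricted problem, with $m$ known in advance, can be done in $O(m\log m)$ expected time and $O(m)$ space. Then the mergeable trees problem can be solved in $O(\log n)$ expected amortized time per operation and $O(n)$ space.
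\end{lemma}
\proof
A link is a merge, and a deletion is a cut after which the node is ignored. Represent each node $v$ by a chain of copies $v_1,v_2,\dots$, each the parent of the next, with labels $(v,i)$ ordered lexicographically. The parent of $v_1$ is a copy of the parent of $v$. Apply queries and cuts to first copies.

To merge $v\ne w$, extend their chains by new leaves $v'$ and $w'$, using an insert and a meld for each. If $v'$ and $w'$ are in different trees, meld them. Otherwise their nearest common ancestor $u$ has two children. Cut both, meld $v'$ and $w'$, and meld the resulting root with $u$. The copies of a node are consecutive in label order, so all chains end up intact and the result is correct. The last copy of a node acquires a child only in the merge for which it was created. It therefore has at most one child when its chain is extended.

Divide the operations into rounds, where a round that begins with $n_0$ nodes lasts $n_0+1$ operations. Begin each round by building the forest afresh with inserts and links. The round then needs $O(n_0+1)$ restricted operations, and $n_0$ is at most twice the length of the preceding round.
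\proofend

From now on we consider $m\ge2$ restricted operations. We measure gaps between labels with a weight-balanced B-tree~\cite{AV}. Let $L=\lceil\log_4 m\rceil+1$. Each label $z$ has an integer $f(z)$, which is $1$ when $z$ is inserted. A \emph{$j$-cell} is a maximal run of consecutive labels in which all but the first have $f\le j$. Thus the $0$-cells are single labels. After an insertion, do the following for $j=1,2,\dots$. If the $j$-cell of the new label has $4^j$ labels, \emph{split} it at the boundary between $(j-1)$-cells that is nearest its middle, by raising one value of $f$ from $j$ to $j+1$. No $L$-cell is ever split.

The \emph{level} of a pair of labels $x\le y$ is the least $j$ such that they share a $j$-cell. For $x<y$ this is $\max\{f(z):x<z\le y\}$. The level of an arc is the level of its two ends.

\begin{lemma}\label{lem:cells}
A $j$-cell contains at most ten $(j-1)$-cells. The sizes of all the cells that are split sum to $O(mL)$. The cells can be maintained in $O(mL)$ total time so that the level of any pair can be found in $O(1)$ time.
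\end{lemma}
\proof
Both parts of a split $j$-cell have between $\frac38 4^j$ and $\frac58 4^j$ labels. This gives the first claim. It also shows that there are $O(m/4^j)$ splits of $j$-cells, which gives the second. Locate new labels with a balanced search tree. Give each label an $O(L)$-bit tag whose $j$th digit is the position of its $(j-1)$-cell in its $j$-cell. Splitting a $j$-cell changes $O(4^j)$ tags. The level of a pair is the most significant digit position in which their tags differ, which can be found by table lookup.
\proofend

\section{Paths as Spans}
\label{sec:spans}

We view a path as an alternating sequence of nodes and arcs, called its \emph{elements}. Each element $x$ has a positive integer \emph{height} $h(x)$, to be specified in Section~\ref{sec:ops}. The representation below is a blend of the Cartesian trees~\cite{V} of the node heights and of the arc heights. Nodes and arcs play symmetric roles in it. Every definition and claim in this section has a \emph{dual}, obtained by exchanging ``node'' with ``arc'' and A with N, and we assert both.

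An \emph{A-span} is the part of a path strictly between two arcs, its \emph{delimiters}. Dually, an \emph{N-span} lies strictly between two nodes. A \emph{half} is the part, possibly empty, strictly between an arc and a node. We store an A-span as a triple $(H,x,H')$, where $x$ is one of its nodes, the \emph{pivot}, and $H$ and $H'$ are the halves on the two sides of $x$. We store a half, read from its delimiting arc toward its delimiting node, as a sequence
\[
A_p,\,e_p,\ \dots,\ A_1,\,e_1,\quad y_1,\,N_1,\ \dots,\ y_q,\,N_q\qquad(p,q\ge0).
\]
Here the $e_i$ are arcs, the $y_i$ are nodes, and the A-spans $A_i$ and N-spans $N_i$ are stored recursively. The pairs $(e_i,A_i)$ are \emph{arc items} and form the \emph{arc stack}, with $(e_p,A_p)$ on top. The pairs $(y_i,N_i)$ are \emph{node items} and form the \emph{node stack}, with $(y_q,N_q)$ on top.

The element $e_i$ or $y_i$ is the \emph{key} of its item. The other delimiter of the item's span is the \emph{successor} of the item. It is the key of the next item above, if there is one. An element that lies in no span is \emph{free}, and only free elements change height.

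Each item has a \emph{ceiling}, which is an integer or $\infty$. A span of either kind is \emph{under} an arc $e$ if all its arcs have height at most $h(e)$ and all finite ceilings of node items inside it, at any depth, are less than $h(e)$. An A-span is \emph{settled} if all ceilings in the node stacks of its two halves are finite. We maintain four invariants.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(I1)] Going up a stack, neither the heights of the keys nor the ceilings decrease. The ceiling of an item is at least the height of the pivot of its span.
\item[(I2)] Every span is under its pivot.
\item[(I3)] The span of every item is settled and is under the key of the item.
\item[(I4)] Given an arc item and a node item of the same half, the height of the key of one of them exceeds the ceiling of the other.
\end{itemize}

There are two operations on spans. A \emph{join} takes consecutive settled A-spans separated by free arcs, each span being under the separating arcs next to it, and makes one A-span. Choose a separating arc $e$ that is no higher than the neighboring separating arcs. Let $A$ and $A'$ be the spans next to $e$, where the pivot of $A$ is at least as high as that of $A'$. Push $(e,A')$, with ceiling $\infty$, onto the arc stack of the half of $A$ that faces $e$. Repeat until one span remains. A left-to-right scan does this in constant time per separating arc, apart from the pushes.

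The second operation takes a span apart. An A-span \emph{fits} $j$ if its arcs have height at most $j$ and the finite ceilings of the node items inside it are at most $j$. An \emph{A-step of level $j$} applies to such a span. It frees the arcs of height $j$ and \emph{outputs} the A-spans into which they divide it. Call a node item \emph{due} if the pivot of its span has height $j$. As long as one of the current A-spans has a half $H$ containing an arc of height $j$, apply the appropriate case.
\begin{description}
\item[Case 1:] The top arc item $(e,A)$ of $H$ has $h(e)=j$. Pop it. The arc $e$ becomes free, and $A$ becomes a separate span.
\item[Case 2:] Otherwise. By (I1)--(I3), $H$ has a due item. Let $(y,N)$ be the lowest one, and write $N=(H_1,e,H_2)$ with $H_1$ next to $y$. Let $H^-$ consist of the arc stack of $H$ and the node items below $(y,N)$. The arc $e$ becomes free, and $(H^-,y,H_1)$ becomes a separate span. Move the node items that were above $(y,N)$ to the top of the node stack of $H_2$, and replace $H$ by $H_2$.
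\end{description}
At the start, and whenever a half becomes one of the two halves of a current A-span, change the infinite ceilings in its node stack to $j$. The node items of ceiling $j$ are the \emph{active} items of the step. At the end, change their ceilings to $j-1$.

\begin{lemma}\label{lem:inv}
Joins and steps preserve (I1)--(I4) and keep the items of each stack in order of creation. The outputs of an A-step of level $j$ are settled and fit $j-1$. At the start of the step, all node items of ceiling $j$ in the span are in the stacks of its two halves.
\end{lemma}
\proof
In a join, $A$ and $A'$ are settled and under $e$, which gives (I1), (I3), and (I4). The choice of $A$ gives (I2). The combined span is settled and is under the neighboring separating arcs, because these are at least as high as $e$.

Consider a step. A node item that is not in one of the two outermost node stacks lies in a span that is under an arc of height at most $j$, by (I2) and (I3). Its ceiling is therefore infinite or less than $j$. This proves the claims about ceilings.

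Case 1 clearly preserves the invariants. In Case 2, the keys in the arc stack of $H$ have height less than $j$, and $(y,N)$ has ceiling $j$. By (I4) the ceilings in that arc stack are less than $h(y)$. Together with (I1)--(I3), this shows that $(H^-,y,H_1)$ is under $y$. The span $N$ is settled and under $y$. Hence the node items of $H_2$ have keys of height at most $h(y)$, and its arc items have ceilings less than $h(y)$. The moved items have ceiling $j$ and keys of height at least $h(y)$, so (I1) and (I4) hold. Finally, the items of $H_2$ are older than $(y,N)$, and the moved items are younger.
\proofend

\section{Mergeable Trees via Spans}
\label{sec:ops}

When a node $v$ is inserted, give it an independent random \emph{rank} $r(v)\ge1$ with $\Pr[r(v)>i]=2^{-i}$, as in a skip list~\cite{P}. Let $M(v)$ be the maximum rank in $T(v)$. Following Sleator and Tarjan~\cite{ST83}, we divide each tree into \emph{solid paths}. Between operations, every nonleaf $v$ has one \emph{solid} child $c$, which satisfies
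\begin{equation}\label{eq:solid}
M(v)=\max\{r(v),M(c)\}.
\end{equation}
Any other child is \emph{dashed}, and its subtree is a \emph{dashed subtree} of $v$. The height of a node is the maximum rank among the node itself and the nodes of its dashed subtrees.

The height of an arc is the level it had when it was last free. Since levels only grow, its height is at most its current level. Each root has a \emph{dummy arc}, of height and level $L+1$, leading to an imaginary parent. We keep explicit parent and child pointers.

A solid path with first node $a$ ends at a leaf. We store it as the N-span delimited by that leaf and the parent $p$ of $a$. This span fits $h(p)$. If $a$ is a root, the span fits $M(a)$ instead, and we store this number with it.

\subsection{Access Operations}

Let $P_1,\dots,P_s$ be the solid paths met by the path from the root to a node $z$, and let $z_i$ be the last node of that path on $P_i$. Thus $z_s=z$. To \emph{access} $z$, first find the $P_i$ and $z_i$, as described in Section~\ref{sec:lists}. Then, for $i=1,\dots,s$, apply N-steps to $P_i$ with consecutive decreasing levels. Start at $h(z_{i-1})$, or at the maximum rank in the tree if $i=1$, and end at $h(z_i)$. Apply each step to the span containing $z_i$, or to the span that $z_i$ delimits if it is a leaf. Afterward all the $z_i$ are free.

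To answer a query, access each argument and join each $P_i$ again. The root is the first node of $P_1$. The nearest common ancestor of two nodes lies on the last solid path common to their two accesses, and it is the smaller of the two nodes $z_i$ found there.

An update needs a whole root path as one A-span. To \emph{expose} $z$, access it. Join the part of each $P_i$ after $z_i$, if any, into a separate solid path, and make the path from the root to $z$ solid. All children of $z$ are now dashed. The height of each $z_i$ rises to $M(z_i)$, which is the greatest height among $z_i$, the free nodes after it on $P_i$, and the leaf of $P_i$. Append a second dummy arc after $z$, as an N-span by itself. Let $x$ be a highest free node on the exposed path, and join the spans on each side of $x$. The two resulting N-spans have the dummy arcs as pivots. Their two inner halves, with $x$ as pivot, form an A-span that fits $L$.

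To \emph{restore} an exposed path with pivot $x$ and last node $z$, convert it back into two N-spans and the free node $x$. Apply an N-step of level $h(x)$ to both spans. Continue with consecutive levels on the span containing $z$ until $z$ is free, and discard the second dummy arc.

Call a node $y$ with child $c$ on the path \emph{wrong} if $h(y)>\max\{r(y),M(c)\}$. Such a node is higher than all later nodes of the path, so it is now free. Also, $M(c)$ is the greatest height of a later free node. We shall exchange the solid and dashed children of each wrong node $y$, which gives it the new height $h'(y)=\max\{r(y),M(c)\}$. If $z$ has two children, it gets back the solid child it had before the update. Otherwise its only child, if any, becomes solid. This determines its new height $h'(z)$.

Let $y$ be $z$ or a wrong node. Apply further N-steps, with consecutive levels, to each span next to $y$ until the span next to $y$ in each direction has been output by a step of level at most $h'(y)$. This includes the solid paths of the dashed children of $y$, for which the levels start at $h(y)$. After doing this for all such $y$, install the new heights and join each new solid path.

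These changes re-establish (\ref{eq:solid}). Each rebuilt path fits the required value, because each of its pieces was output by a step whose level is at most that value.

\subsection{Merging and Cutting}

The \emph{bound} of an A-span output by a step of level $j$ is $j-1$. To \emph{refine} the span is to apply an A-step whose level is its bound. The span is \emph{stale} if the level of its first and last nodes exceeds its bound. This can happen because insertions raise levels. A span of bound $0$ is a single node and is never refined.

To cut a nonroot $v$, expose $v$ and apply an A-step of level $L$. Refine the last span until it consists of $v$ alone, and refine stale spans until none is left. Delete the arc from $v$ to its parent. Set the height of every other free arc to its level, join the spans that precede $v$, and restore both paths.

To meld $v$ and $w$, expose both and apply an A-step of level $L$ to each path. This gives two sequences of spans. Until both are empty, look at the first span of each nonempty sequence and apply the first case that holds.
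\begin{description}\setlength{\itemsep}{0pt}
\item[Case 1:] One of these spans is stale. Refine it.
\item[Case 2:] There are two, and the level of their first nodes is at most the larger of their bounds. Refine one that has the larger bound.
\item[Case 3:] Move the span with the smaller first node to the end of the result.
\end{description}
Connect consecutive spans of the result by arcs whose heights equal their levels. Join the spans and restore the path.

When Case 3 chooses between two spans, they lie in different $j$-cells, where $j$ is the larger bound. So the result is sorted, and an arc connecting spans from different paths is higher than both their bounds. The same holds for consecutive spans from one path, since the arc between them was freed by a step of level exceeding both bounds. Hence all the joins are legal.

A \emph{phase} is an exposure, a restoration, an access and its joins in a query, or the A-steps and the join of one cut or meld. We call the last kind an \emph{A-phase}. Within a phase, heights change only after all the steps. We regard the replacement of a delimiting arc by another as a change in its height. Inspection of the algorithms gives two properties.
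\begin{itemize}
\item[(R1)] Suppose an element is used to join spans, is made the pivot at the end of an exposure, or has its height decreased. Then each span next to it after the steps of the phase, other than a lone dummy arc, was output in this phase by a step whose level is at most the final height of the element.
\item[(R2)] Suppose a step of level $i$ is applied to a span with a delimiter $x$ that is not imaginary. Then steps of all levels strictly between $i$ and $h(x)$ were applied earlier in the phase to spans containing it.
\end{itemize}

\subsection{Analysis of Steps}

The \emph{size} of a step is one plus the number of elements it frees. Let $K$ be $m$ plus the total size of all steps. Apart from maintaining cells, manipulating stacks, and finding the $z_i$, the running time is $O(K)$.

\begin{lemma}\label{lem:asteps}
The A-steps have total size $O(mL)$. Their levels, and the subpaths they are applied to and output, do not depend on the ranks.
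\end{lemma}
\proof
The second claim holds because the choices in an A-phase depend only on labels, cells, and arc heights. Consider a step of level $j$ on a span that has $s$ arcs of level greater than $j$. The span meets at most $s+1$ different $j$-cells, so it has at most $s+9(s+1)$ arcs of height $j$. Each of the $s$ arcs has had its level raised from $j$ to $j+1$ since its height was set. Each is freed in this phase, because any smaller span containing it is stale. A cell split raises the levels only of arcs within the cell. Thus the values of $s$ sum to $O(mL)$ by Lemma~\ref{lem:cells}.

It remains to count the steps with $s=0$. A cut has at most $L$ of them. In a meld, such a step of level $j$ is applied within a $j$-cell that meets both paths, and there are at most two per cell. Use the sum of the levels of all arcs, including the dummy arcs of the roots, as a potential. This is the trie form~\cite{K} of the potential in~\cite{FT,GKSTW}. The contribution of a root path is the number of cells, of levels $0$ through $L$, that it meets. So a meld decreases the potential by the number of cells that meet both paths. An insert or a cut adds at most $L+1$, and cell splits add $O(mL)$ in all.
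\proofend

\begin{lemma}\label{lem:nsteps}
The N-steps have expected total size $O(mL)$. The sum $U$ of all increases in node heights has expectation $O(mL)$.
\end{lemma}
\proof
A \emph{band} is a set of the form $T(a)$, or of the form $T(a)\setminus T(b)$ with $b\in T(a)$. Fix a forest, a node $z$, and a level $j$. Let $Y_j$ be the greatest number of nodes of rank $j$ in a band that contains $z$ and has no node of greater rank, or zero if there is no such band. We claim that $\Pr[Y_j\ge4s]\le4\cdot2^{-s}$.

Condition on the set of nodes of rank at least $j$, and list them in preorder. Each has rank greater than $j$ independently with probability $1/2$. Let $a_0$ be the nearest ancestor of $z$ that has at least $4s$ listed descendants. If there is none, then $Y_j<4s$. These descendants form an interval $J$ of the list. A band that contains $z$ and at least $4s$ listed nodes either contains $J$, or consists of two intervals of the list, one reaching each end of $J$. In both cases it contains the $s$ listed nodes immediately before or after one of the two ends of $J$. The claim follows.

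Now consider the steps of level $j$ in an access of $z$, or in the restoration of a path ending at $z$. The nodes of each span involved, together with their dashed subtrees, lie in a band that contains $z$ and has no rank greater than $j$. For a span next to a node $y$ that is receiving a new height, this band includes $y$ and its \emph{new} dashed subtree, and we use $h'(y)\le j$. Each node of height $j$ in the span accounts for a different node of rank $j$ in the band. So the step has size at most $1+Y_j$.

In an access, suppose the paths $P_a,\dots,P_b$ receive steps of level $j$. For $a<i<b$ we have $M(z_i)=j$, so by (\ref{eq:solid}) the path $P_i$ has a node of rank $j$. These nodes lie in the band of the step on $P_a$. Hence there are at most $Y_j+2$ such steps. In a restoration, the intervals $[h'(y),h(y)]$ of the wrong nodes have positive length and disjoint interiors, so there are $O(1)$ steps of level $j$.

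There is no step of level $j$ unless some rank is at least $j$, which has probability at most $m2^{1-j}$. By the claim and the Cauchy--Schwarz inequality, the expected total size in a phase is $O(\sum_j\min\{1,m2^{1-j}\}^{1/2})=O(L)$.

Node heights increase only in exposures. The height of $z_i$ increases by at most $M(z_i)-M(z_{i+1})$ for $i<s$, and that of $z_s$ by at most $M(z_s)$. The sum is at most the maximum rank, whose expectation is $O(L)$.
\proofend

\section{Stacks as Search Trees}
\label{sec:lists}

We use two standard structures. The \emph{finger trees} of Hinze and Paterson~\cite{HP} store a sequence together with summaries from a monoid. They support insertion and deletion at the ends in $O(1)$ amortized time. They support catenation, and splitting guided by the summaries, in $O(\log(d+2))$ amortized time, where $d$ is the length of the shorter part. An entry at distance $d$ from the nearer end has depth $O(\log(d+2))$. For \emph{splay trees} we need the access lemma~\cite{ST85}. Give each tree node $B$ a positive weight $\omega(B)$, let $\sigma(B)$ be the total weight of its subtree, and take $\sum_B\lg \sigma(B)$ as the potential. Then splaying $B$ in a tree of weight $W$ takes $O(1+\log(W/\omega(B)))$ amortized time. We keep parent pointers in both kinds of tree.

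Each stack is a sequence of \emph{lists}. The items of a list have the same ceiling, which is stored once. Each list is a splay tree whose nodes are \emph{blocks}, and each block is a nonempty finger tree of items. The items of infinite ceiling in a stack form one list with one block, which receives all pushes. Consecutive items, blocks, and lists are doubly linked, and the top of a stack points to its half. Every subtree records the greatest pivot height among its items and the number of items attaining it. This lets us search for the median due item.

A pop deletes the top item of the top block. If the block becomes empty, we splice it out of its splay tree in constant time, which is possible because it has at most one child. We do not update the summaries in the splay tree. They can be incorrect only on the path from the root to the top block, and splaying that block repairs them.

For the analysis, each block has an \emph{age}, initially zero. To \emph{renew} a block is to splay it and reset its age to zero. A step of level $j$ handles its active items as follows.
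\begin{enumerate}
\item In each of the two halves, \emph{gather} the lists of ceiling $j$ or $\infty$. First renew the top block of each such list that has lost items to pops. Then catenate the lists in a balanced binary pattern. To catenate two lists, renew the top block of the lower one and attach the upper one as its subtree.
\item Cut the due items out of the gathered list, starting with the median one and recursing on both sides. To cut out an item, splay its block and split the finger tree and the splay tree. Then renew the two blocks that face the cut. The due items and the fragments between them stay in place in the stack, and we link the due items together.
\item Apply Cases 1 and 2 of Section~\ref{sec:spans}, each in constant time. When Case 2 uncovers a list of infinite ceiling, cut the due items out of its single block.
\item The active items of an output half now consist of zero or more fragments of uncovered lists, followed by at most one fragment of a gathered list. Catenate the former into one finger tree. If the latter exists, renew its bottom block and catenate that finger tree onto the block. The result is a single new list of ceiling $j-1$. Add one to the ages of its blocks.
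\end{enumerate}

Each catenation in stage 1 creates a \emph{joint}, which is the pair consisting of the top item of the lower list and the item above it. The joint lasts until one of these two items is removed. Its \emph{age} is the number of steps in which it has been active and which it has survived, counting the step that created it. There are $O(K)$ items, lists, blocks, renewals, and joints in all. Let $X$ be the sum of $\lg(1+a)$ over all joints, where $a$ is the final age of the joint.

\begin{lemma}\label{lem:lists}
All stack manipulations take $O(K+X)$ time in total.
\end{lemma}
\proof
Give a block of $s$ items a potential proportional to $s-\lg s$. A push changes this by $O(1)$. Cutting out an item, with $d$ items on the shorter side, releases $\lg(d+1)-O(1)$ units and so pays for the split of the finger tree. The catenations in stage 4 cost $O(1)$ per uncovered item, including the change in potential, and an item has an infinite ceiling only once. So the finger trees take $O(K)$ time.

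Give a block of age $a$ the weight $(1+a)^{-2}$, and use the nonnegative potential $\sum_B\lg(\sigma(B)/\omega(B))$. A \emph{term} of a block runs from its creation or renewal to its next renewal, splitting, or removal. Aging during a term that ends at age $a$ increases the potential by at most $2\lg(1+a)$. Pops do not increase it. Ending a term by a splay, together with any accompanying split or catenation, has amortized cost $O(1+\lg(1+a)+\lg(1+W))$, where $W$ is the weight of the lists involved.

We first sum the quantities $\lg(1+W)$. Consider a step that gathers $q$ lists of total weight $W_0$ and frees $c$ elements. The total weight involved stays at most $W_1=W_0+O(q+c+1)$. The at most $2^i$ operations at depth $i$ of a balanced pattern act on disjoint lists, so they contribute $O(\sqrt{2^iW_1})$. Thus stages 1 and 2 contribute $O(\sqrt{(q+c)W_1})=O(q+c+W_1)$. Stage 4 acts on disjoint lists and contributes $O(W_1)$. Every gathered block ages or ends its term during the step, and $\sum_a(1+a)^{-2}$ converges. Hence the values $W_0$ sum to $O(K)$, as do the values $q$ and $c$.

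Next we sum the quantities $\lg(1+a)$. When a term begins, one end of the block is an end of its list. Mark that end. During the term it can cease to be an end of a list only by becoming a joint. If that joint disappears, the term ends before the block ages again. So $a\le a_1+a_2$, where $a_1$ counts the times the block ages at an end of a list, and $a_2$ is at most the age of one joint. The values $a_1$ sum to $O(K)$, and each joint serves at most two terms. Since $\lg(1+a)\le a_1+\lg(1+a_2)$, the sum is $O(K+X)$.
\proofend

It remains to find the nodes $z_i$ of an access, which we do for $i=s,\dots,1$. A leaf points to its solid path. Any other node is the key of an item or the pivot of an item's span. We climb from that item to the top of its stack, then to the enclosing span and item, and so on. On reaching the span of $P_i$, we read $z_{i-1}$ from its first arc. In a node stack we climb item by item. In an arc stack we climb to the root of the finger tree, splay the block, and then move up list by list.

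\begin{lemma}\label{lem:climb}
All climbs take $O(K+X)$ time in total.
\end{lemma}
\proof
Let $y$ be the key of a node item passed in the climb from $z_i$, or the pivot of the span of an arc item containing $z_i$. By (I1)--(I3), no node from $z_i$ to $y$ is higher than $y$. So the access frees $y$. This pays for the node stacks and for constant work in each arc stack.

Let $w$ be an arc item containing $z_i$. The access removes $w$ as a due item. By then the list of $w$ and all lists above it have been gathered or uncovered, which pays for passing them. The term of the block of $w$ also ends during the access. So the splay adds only a constant factor to charges counted in Lemma~\ref{lem:lists}.

Finally, let $w$ be at distance $d$ from the nearer end of its block. Follow the splits of the block containing $w$, up to the first one that removes $w$ or leaves it in the shorter part. If the shorter parts have lengths $d_1,d_2,\dots$, then $d\le\sum_i(d_i+1)$. Thus $\log(d+2)=O(\sum_i\log(d_i+2))$, and these splits have been paid for. The items $w$ of one climb are nested, so no split is charged twice.
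\proofend

\section{Analysis of Joints}
\label{sec:joints}

We must show that few joints grow old. A joint is a \emph{node joint} or an \emph{arc joint} according to the kind of its items. The \emph{own} steps of a node joint are the A-steps, and its \emph{opposite} steps are the N-steps. For an arc joint it is the reverse.

Consider a joint with lower item $w$, created in a step of level $\ell$. Just before that step, $w$ is the top item of a list $\Lambda$ of ceiling $\ell$. This list was made at the end of an own step of level $\ell+1$, as the top list of a stack in a half of an output span $\Pi$. Since then it has changed only by losing items to pops. We call $\Pi$ the \emph{source} of the joint, and we denote the height of its pivot by $R$. No further step was applied to $\Pi$ in the phase that output it, since otherwise $\Lambda$ would have been gathered as a top list. Each span is the source of at most two joints.

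The \emph{deficit} of the joint is $R$ minus the least height that the successor of $w$ has between the making and the gathering of $\Lambda$.

\begin{lemma}\label{lem:deficit}
The deficits of all joints sum to at most $2K$.
\end{lemma}
\proof
Let a joint have deficit $d$, and let $R-d\le i<R$. We find an opposite step of level $i$ at whose start $\Lambda$ is the top list of a stack in one of the two halves of the span. A step can be found in this way for at most two joints, so the lemma follows.

When $\Lambda$ is made, the successor of its top item has height $R$. Among $w$ and the items above it at that time, let $w'$ be the lowest whose successor has height greater than $i$. If $w'\ne w$, then the key of $w'$ has height at most $i$, and $w'$ is later popped by an opposite step of level at most $i$. If $w'=w$, then the height of its successor later drops to at most $i$, and (R1) applies. In both cases an opposite step of level at most $i$ is applied to a span containing $w'$ before $\Lambda$ is gathered. Take the first such step.

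By (R1), the successor of $w'$ still has height greater than $i$. It is therefore a delimiter of the span, and by (R2) the step has level exactly $i$. The item $w'$ is not inside an item of the other kind, because that item would contain the successor of $w'$. Nor is it inside an item of its own kind. The key of such an item has height at most $i$, so by (R1) its creation would have required an earlier step of level at most $i$ on a span containing $w'$. Hence $w'$ is on top of an outermost stack.
\proofend

Fix an integer $k\ge1$ and let $\lambda=32^k$. Call a joint \emph{$k$-bad} if its final age is at least $\lambda$ and its deficit is less than $k$. Choose a residue class modulo $\lambda$ that contains the levels of at most $K/\lambda$ steps, and call the levels in this class \emph{special}.

By Lemma~\ref{lem:inv}, the successive steps in which a joint is active have levels $\ell,\ell-1,\dots$. So a $k$-bad joint is active in a step whose level $j$ is special and satisfies $\ell-\lambda<j\le\ell$. We call this step the \emph{checkpoint} of the joint. The ceiling of $w$ is at least $j$ until then, so Lemma~\ref{lem:inv} also gives the following fact.
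\begin{itemize}
\item[$(*)$] Between the output of the source and the checkpoint, no own step of level at most $j$ is applied to a span containing $w$.
\end{itemize}

\subsection{Node Joints}

The idea is that many bad joints in one region of a tree force the node heights there to grow substantially, and that the same growth cannot be claimed by two nested regions.

\begin{lemma}\label{lem:node}
The expected number of $k$-bad node joints is $O(mL/k^2)$.
\end{lemma}
\proof
For a span $\Pi$ output by an A-step, let $D$ consist of its nodes and their dashed subtrees. The set $D$ does not depend on the ranks, and the height $R$ of the pivot is the maximum rank in $D$. Call $\Pi$ \emph{crowded} if more than $8^k$ nodes of $D$ have rank greater than $R-2k$. For $v\in D$, let $R_v$ be the maximum of the other ranks in $D$, or zero if there are none. Then
\[
\Pr[r(v)>R-2k]\le\Pr[r(v)>R_v-2k]\le4^k\Pr[r(v)>R_v].
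\]
The events $r(v)>R_v$ are disjoint, so by Markov's inequality $\Pi$ is crowded with probability at most $2^{-k}$. By Lemma~\ref{lem:asteps}, the expected number of joints with crowded sources is $O(mL/2^k)$. We disregard these joints from now on.

The height of a node is its own rank or, by (\ref{eq:solid}), a rank on a solid path that starts at one of its dashed children. So if $\Pi$ is not crowded, at most $2\cdot8^k$ nodes of $D$ have height greater than $R-2k$. No node of $D$ has height greater than $R$.

A \emph{$j$-cluster} is a connected component of the forest formed by the arcs of height at most $j$. We say that it \emph{dies} in an A-phase that applies a step of level $j$ to a span in it. Every other $j$-cluster is unchanged by the phase. Indeed, it meets the exposed paths only in spans whose final bound is at least $j$, and the old and new delimiters of those spans have height greater than $j$. We regard the clusters that replace dead ones as new. At most $K/\lambda$ clusters of special level die.

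The \emph{time} of a $k$-bad joint is the A-phase that output its source $\Pi$. Its \emph{witness} is the successor $x$ of $w$, which is a node of $\Pi$. Assign the joint to the $j$-cluster $S$ containing $x$ at that time, where $j$ is the level of the checkpoint. The delimiters of $\Pi$ have height greater than $\ell\ge j$, so $S\subseteq D$ and $S$ survives the phase. It dies at the checkpoint or earlier. Since the deficit is less than $k$,
\begin{equation}\label{eq:witness}
h(x)>R-k\quad\text{from the time of the joint until $S$ dies.}
\end{equation}

At most three joints assigned to $S$ have the same witness. To see this, note that their items $w$ are distinct, because $w$ cannot again be the top item of a list between the creation of its joint and the checkpoint. At the time of the last of these joints, all the items $w$ exist and have finite ceilings of at least $j$. The span of each has only arcs of height at most $j$ and contains one of the at most three arcs at $x$. If two of these spans contained the same arc, one item would be inside the other, and its ceiling would be less than $j$ by (I2).

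Number the joints assigned to $S$ in order of time. Let their times be $t_1,t_2,\dots$, their witnesses $x_1,x_2,\dots$, and their values of $R$ be $R_1,R_2,\dots$. From (\ref{eq:witness}) and $S\subseteq D$ we get $R_b>R_a-k$ whenever $a<b$. Moreover, any $k$ consecutive integers include the values $R_b$ of at most $6\cdot8^k$ joints. For if $b$ is the last such index, then at time $t_b$ all their witnesses have height greater than $R_b-2k$.

Let $a$ be the first index with $R_a\ge R_1+k^2+k$, if there is one. Call a joint $b>a$ \emph{late} if $R_b\ge R_a+k^2+k$. The joints that are not late have values in two intervals of length $k^2+2k$. So there are $O(k8^k)$ of them per cluster, and $O(kK/4^k)$ in all.

The witness of a late joint $b$ has height at most $R_a$ at time $t_a$, and height greater than $R_a+k^2$ at time $t_b$. For each integer $\rho$ with $R_a<\rho\le R_a+k^2$, charge the joint to a unit increase of $h(x_b)$ from $\rho-1$ to $\rho$ between these times.

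We claim that no unit increase is charged from two clusters $S$ and $S'$. Both would contain $x_b$ at the moment of the increase, so their levels differ, say $j'>j$. Use primes for the quantities of $S'$. Since $j'\ge j+\lambda$, phase $t_a$ applies a step of level $j'$ to a span containing the source of joint $a$. The $j'$-cluster containing $S$ thus dies in that phase, which implies $t'_1>t_a$. Also $t'_1$ precedes the increase. So at time $t'_1$ the cluster $S$ is alive and contained in $S'$, and (\ref{eq:witness}) gives $R'_1\ge h(x_a)>R_a-k$. But then
\[
\rho>R'_{a'}\ge R'_1+k^2+k>R_a+k^2,
\]
a contradiction. Each unit increase is therefore charged at most three times, and there are at most $3U/k^2$ late joints. Lemmas~\ref{lem:asteps} and~\ref{lem:nsteps} complete the proof.
\proofend

\subsection{Arc Joints}

For arc joints the corresponding growth can come only from insertions of labels.

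\begin{lemma}\label{lem:arc}
The number of $k$-bad arc joints is $O((K+mL)/k^2)$.
\end{lemma}
\proof
Fix an N-step of special level $j$ and one of the two halves of its span. Consider the $k$-bad joints in the arc stack of this half that have this step as their checkpoint. From bottom to top, let them be $(w_1,u_1),\dots,(w_q,u_q)$, with sources $\Pi_a$ and pivot heights $R_a$. Let $e_a$ be the key of $u_a$, and let $s_a$ be the A-phase that created $u_a$.

When $\Pi_a$ was output, the successor of $w_a$ was either the pivot of $\Pi_a$ or the key of an item that was later popped. So $s_a$ is later than the output of $\Pi_a$. Since a stack is in order of creation, $s_a$ is earlier than the output of $\Pi_{a+1}$. The items from $w_1$ through $u_q$ form a subpath. Let $I=(\alpha,\beta]$, where $\alpha$ and $\beta$ are the least and greatest ends of arcs of this subpath.

At any moment between the output of $\Pi_1$ and the checkpoint, let $Q$ be the maximal stretch of the current solid path that contains $w_1$, begins and ends with arcs, and contains no node of height greater than $j$. By $(*)$, no N-step of level at most $j$ touches $Q$, so no node of $Q$ is freed. By (R1), no delimiter of $Q$ is lowered to a height of at most $j$, or is joined while it has such a height. Thus $Q$ changes only in A-phases. A meld can only narrow the interval of labels between its delimiters. A cut can remove its last delimiter, but then the checkpoint occurs in the ensuing restoration. It follows that $Q$ extends over $I$ throughout. It also contains each item from $w_1$ through $u_q$ from the creation of that item onward, because the items below it already exist and are contiguous with it.

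Let $\tau_a$ be the maximum of $f$ over the labels in $I$ at time $s_a$. Then $\tau_1\le\dots\le\tau_q$. We claim that from the end of phase $s_a$ until the checkpoint, $Q$ has an arc of height at least $\tau_a$. Let $z\in I$ attain $\tau_a$, and let $g$ be the arc of $Q$ whose ends $x$ and $y$ satisfy $x<z\le y$. We show that the subpath from $e_a$ to $g$ has such an arc after each A-phase that involves $Q$. If $g$ was free in the phase, its height is its level, which is at least $\tau_a$. Otherwise $g$ is in one of the spans joined at the end of the phase. That span is not stale, so its bound is at least $\tau_a$ and its delimiters are higher still. If it does not contain $e_a$, one of its delimiters lies on the subpath. If it does contain $e_a$, which cannot happen in phase $s_a$, the phase leaves the subpath unchanged. This proves the claim.

For $a\ge2$, the span $\Pi_a$ contains $Q$ when it is output. So $R_a\ge\tau_{a-1}$, and since the deficit is less than $k$,
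\[
h(e_a)>\tau_{a-1}-k .
\]
Consider the indices $a$ that share one value $\tau_a=\tau$. For all but the first of them, $h(e_a)>\tau-k$. At the last of their times $s_a$, these arcs cover disjoint intervals of labels, each containing a label with $f>\tau-k$. All labels of $I$ are then in one $\tau$-cell, which has at most $10^k$ such labels by Lemma~\ref{lem:cells}. Hence at most $(k^2+1)(10^k+1)$ indices have $\tau_a\ge\tau_q-k^2$. Over the at most $K/32^k$ special steps, these account for $O(K/k^2)$ joints.

For any other index $a$, the maximum of $f$ over $I$ rises at least $k^2$ times between $s_a$ and $s_q$. Each rise, from $i$ to $i+1$, is caused by the split of an $i$-cell that contains all labels then in $I$. In particular the cell contains the child end of the key of $w_a$. Charge the joint to the pair consisting of this split and this label. At the moment of the split, the label determines the arc to its parent, hence the item $w_a$, hence $u_a$. So no pair is charged twice. There are $O(mL)$ pairs by Lemma~\ref{lem:cells}, and thus $O(mL/k^2)$ such joints.
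\proofend

\begin{theorem}\label{thm:main}
There is a Las Vegas data structure for the mergeable trees problem that uses $O(n)$ space and supports root, nca, insert, delete, link, cut, and merge in $O(\log n)$ expected amortized time each. It supports parent in $O(1)$ time.
\end{theorem}
\proof
A joint of final age $a$ satisfies $\lg(1+a)\le5+5\,|\{k\ge1:a\ge32^k\}|$. If $a\ge32^k$, the joint is $k$-bad or has deficit at least $k$. Lemmas~\ref{lem:deficit}, \ref{lem:node}, and~\ref{lem:arc}, together with the bound $\mathrm{E}[K]=O(mL)$ from Lemmas~\ref{lem:asteps} and~\ref{lem:nsteps}, give
\[
\mathrm{E}[X]=O\Bigl(mL+\sum_{k\ge1}\frac{mL}{k^2}\Bigr)=O(mL).
\]
By Lemmas~\ref{lem:cells}, \ref{lem:lists}, and~\ref{lem:climb}, $m$ restricted operations take $O(m\log m)$ expected time. Each element is the key of at most one item, and blocks and lists are nonempty, so the space is $O(m)$. Now apply Lemma~\ref{lem:reduce}. A parent query reads an explicit pointer and need not be counted toward the length of a round.
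\proofend

\section{Complexity}
\label{sec:complexity}

P\u{a}tra\c{s}cu and Demaine~\cite{PD} proved that maintaining connectivity in a set of disjoint paths takes $\Omega(\log n)$ amortized time per operation in the cell-probe model with $\Theta(\log n)$-bit words, even for Las Vegas algorithms. As observed in~\cite{GKSTW}, this bound applies to mergeable trees with cuts. Theorem~\ref{thm:main} is therefore optimal to within a constant factor. The randomized amortized complexity of the mergeable trees problem is $\Theta(\log n)$, the same as that of dynamic trees without merges.

The answers to queries do not depend on the ranks. The theorem thus holds even if each operation is chosen after seeing all earlier answers.

Randomness enters only through the ranks, and we use their distribution only in Lemmas~\ref{lem:nsteps} and~\ref{lem:node}. We have not obtained the same bound deterministically. Nor does our proof settle the more specific suggestion in~\cite{GKSTW} that the simple merging algorithm there achieves it when run on self-adjusting dynamic trees.

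\end{document}
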